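# A short proof of the weighted Armstrong theorem for (s,t)-cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fayers conjectured, and Wang proved, formulas for the average size of an $(s,t)$-core and of a self-conjugate $(s,t)$-core, when each core is weighted by the reciprocal of the order of its stabiliser under the level $t$ action. We give one short proof of both formulas, using only the classical abacus. The abacus coordinates of a core with this weighting are a sum of $s$ randomly translated sawtooth functions, and its size is essentially the squared norm of that sum. The diagonal terms give $(s-1)(t^2-1)/24$. The cross terms have mean zero, except that in the self-conjugate case with $t$ even, $(s-1)/2$ of them have mean $1/4$.

## 1. Introduction

### 1.1 The theorem

Fix coprime integers $s\ge2$ and $t\ge1$. Put $u=\lfloor s/2\rfloor$ and $\mathbb Z_m=\mathbb Z/m\mathbb Z$. An *$m$-core* is a partition with no hook of length $m$. Let $\mathcal C$ be the set of *$(s,t)$-cores*, the partitions that are both $s$-cores and $t$-cores. Let $\mathcal D\subseteq\mathcal C$ consist of the self-conjugate ones. The *beta-set* of a partition $\lambda$ is $B(\lambda)=\{\lambda_i-i:i\ge1\}$.

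Call a map $w:\mathbb Z\to\mathbb Z$ *periodic* if $w(m+s)=w(m)+s$ for all $m$. The affine symmetric group $G$ consists of the periodic bijections with $\sum_{m=0}^{s-1}(w(m)-m)=0$. The affine hyperoctahedral group is
$$H=\{w\in G: w(-1-m)=-1-w(m)\text{ for all }m\}.$$

Put $\alpha(i)=ti-\frac12(s-1)(t-1)$. This map induces a permutation of $\mathbb Z_s$. For each periodic $w$ there is therefore a unique periodic $\mathring w$ with $\mathring w\circ\alpha=\alpha\circ w$. Fayers' *level $t$ action* of $G$ on $s$-cores is given by
$$B(w\lambda)=\mathring w\,B(\lambda).$$
Write $G_\lambda$ and $H_\lambda$ for the stabilisers of $\lambda$. Fayers defines $H$ and the action by generators, and the Appendix checks that the definitions agree.

**Theorem 1.** *We have*
$$\sum_{\lambda\in\mathcal C}\frac1{|G_\lambda|}=\frac{t^{s-1}}{s!},\qquad
\frac{\sum_{\lambda\in\mathcal C}|\lambda|/|G_\lambda|}{\sum_{\lambda\in\mathcal C}1/|G_\lambda|}=\frac{(s-1)(t^2-1)}{24},$$
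*and*
$$\sum_{\lambda\in\mathcal D}\frac1{|H_\lambda|}=\frac{t^{u}}{2^uu!},\qquad
\frac{\sum_{\lambda\in\mathcal D}|\lambda|/|H_\lambda|}{\sum_{\lambda\in\mathcal D}1/|H_\lambda|}=
\begin{cases}(s-1)(t^2-1)/24,& t\text{ odd},\\ (s-1)(t^2+2)/24,& t\text{ even}.\end{cases}$$

### 1.2 Previous work

Armstrong conjectured [AHJ], and Johnson proved [J], that the unweighted average size of an $(s,t)$-core is $(s-1)(t-1)(s+t+1)/24$. The two weighted averages above are Conjectures 3.1 and 4.5 of Fayers [F2]. Fayers evaluated the denominators. He also showed that the averages are the expected size of the $t$-core of a random $s$-core, or of a random self-conjugate $s$-core.

Wang [W, Theorems 1.3 and 1.4] proved both conjectures, and his is the only earlier proof I know. He expresses the stabiliser orders and the size in Johnson's $z$-coordinates, applies cyclic shifts, and evaluates the resulting weighted sums of a quadratic polynomial. The self-conjugate case has its own parametrisation, stabiliser formula and computation.

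### 1.3 What is new

The contribution is the proof, which occupies Sections 2–5. We parametrise cores, with repetition, by *ordered* lists of $s$ residues modulo $t$. The weighted average then becomes a uniform average over lists. The size becomes the constant $(s-1)(t^2-1)/24$ plus one term for each pair of entries, and that term has mean zero whenever the difference of the two entries is uniformly distributed. This removes the following work.

- The quadratic form is never written out in $z$-coordinates, and no multinomial sums are evaluated.
- No stabiliser order is computed. In particular, the three parity cases in Fayers' formula for $|H_\lambda|$ do not arise.
- One identity, equation (6), gives both averages. It also shows where the correction for even $t$ comes from.
- No earlier result on simultaneous cores or on the level $t$ action is assumed.

Section 6 recovers Fayers' theorem on random $s$-cores. Section 7 derives from the same identity the variance of the weighted size and Armstrong's original formula.

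Several ingredients are known in other forms, although we prove them here. The multiset of residues we use was introduced by Fayers [F1]. Its multiplicities are Johnson's $z$-coordinates, as Wang observed. Formula (3) is the inverse of the change of variables in [J, W], summed over entries rather than over residue classes. Lemma 3 condenses arguments from [F2], and the translation step in Section 5 is Johnson's cyclic shift. Identity (6) is equivalent to a subword-counting formula that Even-Zohar [E] used to study the unweighted distribution.

## 2. The abacus

We use four classical facts; see [JK, §2.7] and [GKS, Bijection 2].

**(A1)** Removing a rim $m$-hook replaces some $b\in B(\lambda)$ by $b-m\notin B(\lambda)$. Thus $\lambda$ is an $m$-core if and only if $B(\lambda)\subseteq B(\lambda)+m$. The *$m$-core of* $\lambda$ is obtained by removing rim $m$-hooks until none remain.

**(A2)** For an $m$-core $\lambda$ and $j\in\mathbb Z_m$, let $a_j$ be the least integer in the class $j$ that is not in $B(\lambda)$. We call these the *$m$-coordinates* of $\lambda$. They form the set $(B(\lambda)+m)\setminus B(\lambda)$. They give a bijection from $m$-cores to integer vectors $(a_j)$ with $a_j\equiv j\pmod m$ and $\sum_j a_j=\binom m2$.

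**(A3)** The conjugate $\lambda'$ has the set of $m$-coordinates $\{m-1-a_j: j\in\mathbb Z_m\}$.

**(A4)** The size of the $m$-core is
$$|\lambda|=\frac1{2m}\sum_j\Big(a_j-\frac{m-1}2\Big)^2-\frac{m^2-1}{24}.$$
With $a_j=j+mn_j$ for $0\le j<m$, this is the usual formula $|\lambda|=\frac m2\sum n_j^2+\sum jn_j$.

For an $s$-core $\lambda$, write $x_0(\lambda),\dots,x_{s-1}(\lambda)$ for its $s$-coordinates. Let $r(\lambda)$ be this list reduced modulo $t$. It lies in
$$\Omega=\Big\{(r_0,\dots,r_{s-1})\in\mathbb Z_t^s:\ \sum_i r_i=\tbinom s2\Big\},\qquad|\Omega|=t^{s-1}.$$

Put $\bar i=s-1-i$. By (A3), $\lambda$ is self-conjugate if and only if $x_{\bar i}=s-1-x_i$ for all $i$. In that case $r(\lambda)$ lies in
$$\Omega^{\rm sc}=\{r\in\Omega:\ r_{\bar i}=s-1-r_i\text{ for all }i\}.$$
In $\Omega^{\rm sc}$ the entries $r_0,\dots,r_{u-1}$ are arbitrary and determine the others. When $s$ is odd, the sum condition forces $r_u=u$. Hence $|\Omega^{\rm sc}|=t^u$.

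The group $W$ of permutations of $\{0,\dots,s-1\}$ acts on $\Omega$ by permuting positions. Its subgroup
$$W^{\rm sc}=\{\sigma\in W:\sigma(\bar i)=\overline{\sigma(i)}\text{ for all }i\}$$
has order $2^uu!$ and acts on $\Omega^{\rm sc}$.

## 3. Cores as sums of sawtooth functions

Since $s$ generates $\mathbb Z_t$, we may define $\varphi:\mathbb Z_t\to\mathbb Q$ by
$$\varphi(ks)=k-\frac{t-1}2\qquad(0\le k<t).$$
Write $[P]$ for $1$ if $P$ holds and $0$ otherwise. Then
$$\sum_j\varphi(j)=0,\qquad \frac1t\sum_j\varphi(j)^2=\frac{t^2-1}{12},\tag{1}$$
$$\varphi(j)-\varphi(j-s)=1-t\,[j=0].\tag{2}$$
For $r\in\Omega$ and $j\in\mathbb Z_t$, put
$$y_j(r)=\frac{t-1}2+\sum_{i=0}^{s-1}\varphi(j-r_i).\tag{3}$$

**Proposition 2.**

(a) *For each $r\in\Omega$, the numbers $y_j(r)$ are the $t$-coordinates of an $(s,t)$-core $\kappa(r)$.*

(b) *We have $\kappa(r)=\kappa(\tilde r)$ if and only if $\tilde r$ is a rearrangement of $r$.*

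(c) *The $t$-core of an $s$-core $\lambda$ is $\kappa(r(\lambda))$. In particular, $\kappa(r(\lambda))=\lambda$ for $\lambda\in\mathcal C$.*

*Proof.* Let $c_j$ be the number of entries of $r$ equal to $j$. By (1) and (2), the vector $y=y(r)$ satisfies
$$y_{j-s}+s-y_j=t\,c_j\quad(j\in\mathbb Z_t),\qquad\sum_jy_j=\binom t2.\tag{4}$$

(a) Fix $j$, and write $j-r_i=k_is$ in $\mathbb Z_t$ with $0\le k_i<t$. Then $y_j=\sum_ik_i-\frac12(s-1)(t-1)$. This is an integer, because $s$ and $t$ are not both even. Modulo $t$,
$$sy_j\equiv\sum_i(j-r_i)-\binom s2(t-1)\equiv sj-t\binom s2\equiv sj.$$
So $y_j\equiv j\pmod t$, and by (A2) the $y_j$ are the coordinates of a $t$-core. By (4), $y_j\le y_{j-s}+s$ for all $j$. This says that the beta-set $B$ of this $t$-core satisfies $B\subseteq B+s$, so it is also an $s$-core.

(b) Equations (4) determine $c$ from $y$. They also determine $y$ from $c$, since $s$ generates $\mathbb Z_t$.

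(c) For any partition, with beta-set $B$, consider
$$\Delta_j=\sum_{m\equiv j\ (\mathrm{mod}\ t)}\big([m\in B+s]-[m\in B]\big).$$
Only finitely many terms are nonzero. Removing a rim $t$-hook moves one element of $B$, and one element of $B+s$, within its class modulo $t$. So $\Delta_j$ is the same for $\lambda$ and for its $t$-core.

For the $s$-core $\lambda$, (A1) and (A2) show that $\Delta_j$ is the multiplicity of $j$ in $r(\lambda)$. Now let the $t$-core of $\lambda$ have $t$-coordinates $a_j$. Its sets $B$ and $B+s$ meet the class $j$ in the integers below $a_j$ and below $a_{j-s}+s$ respectively. Hence $t\Delta_j=a_{j-s}+s-a_j$. So $(a_j)$ solves (4) for $r=r(\lambda)$, and therefore equals $y(r(\lambda))$. ∎

## 4. The weights

**Lemma 3.** *Let $\lambda,\mu$ be $s$-cores. The elements $w\in G$ with $w\lambda=\mu$ are in bijection with the $\sigma\in W$ such that $r_i(\lambda)=r_{\sigma(i)}(\mu)$ for all $i$. If $\lambda,\mu$ are self-conjugate, the same holds with $H$ and $W^{\rm sc}$ in place of $G$ and $W$.*

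*Proof.* We first identify the maps $\mathring w$. A periodic map $w$ is specified by its displacement $\delta_w(m)=w(m)-m$, which is an arbitrary function $\mathbb Z_s\to\mathbb Z$. By definition, $\delta_{\mathring w}\circ\alpha=t\,\delta_w$. So $w\mapsto\mathring w$ is a bijection from all periodic maps to the periodic maps that are the identity modulo $t$. Each of the following conditions holds for $w$ if and only if it holds for $\mathring w$.

- *The map is bijective.* The maps that $w$ and $\mathring w$ induce on $\mathbb Z_s$ are conjugate by $\alpha$.
- *The displacements sum to zero.* The two sums differ by the factor $t$.
- *$\delta(-1-m)=-\delta(m)$ for all $m$*, which is the condition defining $H$. Here we use $\alpha(m)+\alpha(-1-m)=-1-s(t-1)\equiv-1\pmod s$.

Thus $w\mapsto\mathring w$ maps $G$ bijectively onto the set of elements of $G$ that are the identity modulo $t$, and likewise for $H$.

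A periodic bijection takes $B(\lambda)$ to $B(\mu)$ exactly when it takes the set of $s$-coordinates of $\lambda$ to that of $\mu$. The periodic bijections that do so are
$$g_\sigma:\ x_i(\lambda)+ks\longmapsto x_{\sigma(i)}(\mu)+ks\qquad(\sigma\in W).$$
They all lie in $G$, since both sets of coordinates have sum $\binom s2$. The map $g_\sigma$ is the identity modulo $t$ exactly when $r_i(\lambda)=r_{\sigma(i)}(\mu)$ for all $i$. This proves the first claim.

By periodicity, $g_\sigma\in H$ if and only if $g_\sigma$ commutes with $m\mapsto s-1-m$. For self-conjugate $\lambda$ and $\mu$, this reflection exchanges $x_i$ and $x_{\bar i}$. So the condition is $\sigma\in W^{\rm sc}$. ∎

**Corollary 4.** *We have $\kappa(\Omega)=\mathcal C$ and $\kappa(\Omega^{\rm sc})=\mathcal D$. Moreover,*
$$|\kappa^{-1}(\lambda)|=\frac{s!}{|G_\lambda|}\quad(\lambda\in\mathcal C),\qquad
|\kappa^{-1}(\lambda)\cap\Omega^{\rm sc}|=\frac{2^uu!}{|H_\lambda|}\quad(\lambda\in\mathcal D).\tag{5}$$

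*Proof.* By Proposition 2, $\kappa(\Omega)=\mathcal C$, and $\kappa^{-1}(\lambda)$ is the $W$-orbit of $r(\lambda)$. By Lemma 3 with $\mu=\lambda$, the stabiliser of $r(\lambda)$ in $W$ has order $|G_\lambda|$. The first formula is now the orbit–stabiliser theorem.

If $\lambda\in\mathcal D$, then $r(\lambda)\in\Omega^{\rm sc}$, so $\lambda\in\kappa(\Omega^{\rm sc})$. Conversely, let $\lambda=\kappa(r)$ with $r\in\Omega^{\rm sc}$. Then $r(\lambda)$ is a rearrangement of $r$. By (A3), $r(\lambda')$ is a rearrangement of $(s-1-r_i)_i$, and hence of $r$. So $\lambda'=\lambda$.

Finally, two elements of $\Omega^{\rm sc}$ that are rearrangements of each other lie in the same $W^{\rm sc}$-orbit. To see this, discard their common middle entry if $s$ is odd. The remaining multiset splits in only one way into pairs $\{a,s-1-a\}$, and $W^{\rm sc}$ can permute and flip the pairs of positions $\{i,\bar i\}$ arbitrarily. So $\kappa^{-1}(\lambda)\cap\Omega^{\rm sc}$ is the $W^{\rm sc}$-orbit of $r(\lambda)$. The second formula follows as the first did. ∎

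## 5. Proof of Theorem 1

Summing (5) over $\lambda$ gives the two denominators, since $|\Omega|=t^{s-1}$ and $|\Omega^{\rm sc}|=t^u$. Also by (5), the two weighted averages are the means of $|\kappa(r)|$ for $r$ uniform in $\Omega$ and in $\Omega^{\rm sc}$.

Put
$$R(d)=\frac1t\sum_{j\in\mathbb Z_t}\varphi(j)\varphi(j+d).$$
By (1), $R(0)=(t^2-1)/12$ and $\sum_dR(d)=0$. By (A4) and (3),
$$|\kappa(r)|=\frac1{2t}\sum_j\Big(\sum_i\varphi(j-r_i)\Big)^2-\frac{t^2-1}{24}.$$
Expanding the square gives
$$\boxed{\ |\kappa(r)|=\frac{(s-1)(t^2-1)}{24}+\sum_{i<k}R(r_i-r_k).\ }\tag{6}$$
A term $R(r_i-r_k)$ has mean zero whenever $r_i-r_k$ is uniform on $\mathbb Z_t$.

**All cores.** The map $(r,a)\mapsto r+(a,\dots,a)$ is a bijection $\Omega\times\mathbb Z_t\to\mathbb Z_t^s$, because $s$ is invertible modulo $t$. It preserves differences of entries. So for $r$ uniform in $\Omega$, the differences are distributed as if the entries were independent and uniform. Every term of the sum in (6) therefore has mean zero, and the average is $(s-1)(t^2-1)/24$.

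**Self-conjugate cores.** Let $r$ be uniform in $\Omega^{\rm sc}$, and let $i<k$. If $k\ne\bar i$, then $r_i$ and $r_k$ are independent and at least one is uniform, so their difference is uniform. For each of the $u$ remaining pairs,
$$r_i-r_{\bar i}=2r_i-(s-1)$$
with $r_i$ uniform. If $t$ is odd, this difference is uniform too, and the average is again $(s-1)(t^2-1)/24$.

If $t$ is even, then $s$ is odd, and this difference is uniform on the even residues. Since $\ell s$ has the parity of $\ell$, the function $\varphi$ sums to $-t/4$ on the even residues and to $t/4$ on the odd ones. So each of the $u=(s-1)/2$ remaining terms has mean
$$\frac2{t^2}\sum_{j\equiv j'\ (\mathrm{mod}\ 2)}\varphi(j)\varphi(j')=\frac2{t^2}\Big(\frac{t^2}{16}+\frac{t^2}{16}\Big)=\frac14 .$$
The average is therefore
$$\frac{(s-1)(t^2-1)}{24}+\frac{s-1}8=\frac{(s-1)(t^2+2)}{24}.\qquad∎$$

**Example.** For $(s,t)=(3,4)$, the sixteen elements of $\Omega$ fall into five orbits.

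| Representative $r$ | $012$ | $133$ | $003$ | $223$ | $111$ |
|---|---|---|---|---|---|
| Orbit size | 6 | 3 | 3 | 3 | 1 |
| $\kappa(r)$ | $\varnothing$ | $(1)$ | $(2)$ | $(1,1)$ | $(3,1,1)$ |

The mean size is $(0+3+6+6+5)/16=5/4$, as the theorem predicts.

## 6. The t-core of a random s-core

We now recover the probabilistic interpretation in [F2, §§3.6 and 4.3]. Let $\mathcal C_s^{(N)}$ be the set of $s$-cores whose $s$-coordinates differ pairwise by less than $Ns$. Let $\mathcal D_s^{(N)}$ consist of its self-conjugate members.

**Theorem 5 (Fayers).** *Let $N=nt$ with $n\ge1$. Each $\lambda\in\mathcal C$ is the $t$-core of exactly $n^{s-1}s!/|G_\lambda|$ members of $\mathcal C_s^{(N)}$. Each $\lambda\in\mathcal D$ is the $t$-core of exactly $(2n)^uu!/|H_\lambda|$ members of $\mathcal D_s^{(N)}$. The averages in Theorem 1 are thus the expected sizes of the $t$-cores of uniformly random members of these two sets.*

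*Proof.* List the $s$-coordinates of $\mu\in\mathcal C_s^{(N)}$ as $z_0,\dots,z_{s-1}$, where $z_0$ is the least and
$$z_i=z_0+i+se_i,\qquad 0\le e_i<N\qquad(1\le i<s).$$
The sum condition in (A2) says that $z_0=-\sum e_i$. So every vector $e\in\{0,\dots,N-1\}^{s-1}$ arises from exactly one $\mu$.

The reductions of $e$ and $z$ modulo $t$ determine each other, which gives a bijection $\mathbb Z_t^{s-1}\to\Omega$. So $z\bmod t$ takes each value in $\Omega$ exactly $n^{s-1}$ times. By Proposition 2, the $t$-core of $\mu$ is $\kappa(z\bmod t)$. Now apply (5).

A self-conjugate $s$-core $\mu$ is given by a free choice of $x_i\equiv i\pmod s$ for $0\le i<u$. It lies in $\mathcal D_s^{(N)}$ exactly when $|2x_i-(s-1)|<Ns$ for each such $i$. The number $2x_i-(s-1)$ ranges over a class modulo $2s$. This class contains no multiple of $s$, since $0<2i+1<s$. So the allowed values of $x_i$ are $N$ consecutive terms of $i+s\mathbb Z$, and they cover each residue modulo $t$ exactly $n$ times. Thus $r(\mu)$ takes each value in $\Omega^{\rm sc}$ exactly $n^u$ times. Apply Proposition 2(c) and Corollary 4. ∎

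Fayers states these counts as orbit sizes, and the two formulations agree. By Proposition 2 and Section 4, two $s$-cores have the same $t$-core exactly when they lie in one $G$-orbit, and similarly for self-conjugate $s$-cores and $H$. His actions on the finite sets identify cores whose coordinates agree modulo $Ns$, and this identification does not change $r(\mu)$.

## 7. Two further consequences of (6)

**Corollary 6.** *With weights proportional to $1/|G_\lambda|$ on $\mathcal C$, the variance of $|\lambda|$ is*
$$\frac{s(s-1)(t^2-1)(t^2+11)}{1440}.$$

*Proof.* As in Section 5, we may take the $r_i$ in the right side of (6) to be independent and uniform. The $\binom s2$ differences are then pairwise independent. So the variance is $\binom s2\cdot\frac1t\sum_dR(d)^2$.

For $0\le k<t$, the difference $\varphi(j+ks)-\varphi(j)$ equals $k$ for $t-k$ values of $j$, and equals $k-t$ for the other $k$ values. Taking its mean square gives $2R(0)-2R(ks)=k(t-k)$. Since $R$ has mean zero and $\sum_{k=0}^{t-1}k^2(t-k)^2=t(t^4-1)/30$, we get
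$$\frac1t\sum_dR(d)^2=\frac{t^4-1}{120}-R(0)^2=\frac{(t^2-1)(t^2+11)}{720}.\qquad∎$$

**Corollary 7 (Johnson [J]).** *The unweighted average size of an $(s,t)$-core is $(s-1)(t-1)(s+t+1)/24$.*

*Proof.* By Proposition 2, we must average the right side of (6) over the $s$-element multisets in $\mathbb Z_t$ with sum $\binom s2$. Translating as in Section 5, we may drop the sum condition.

Generate $r$ by Pólya's urn. Start with one ball for each residue and draw $s$ times, returning each drawn ball together with a copy. A sequence with multiplicities $c_j$ has probability
$$\frac{\prod_jc_j!}{t(t+1)\cdots(t+s-1)}.$$
Hence the resulting multiset is uniform, and every pair of draws has the same law as the first two.

The difference of the first two draws equals $d$ with probability $(1+[d=0])/(t+1)$. So each term $R(r_i-r_k)$ has mean $R(0)/(t+1)=(t-1)/12$. The average size is
$$\frac{(s-1)(t^2-1)}{24}+\binom s2\frac{t-1}{12}=\frac{(s-1)(t-1)(s+t+1)}{24}.\qquad∎$$

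## Appendix. Agreement with the definitions by generators

The group $G$ is generated by the periodic maps $w_i$, for $i\in\mathbb Z_s$, where $w_i$ exchanges $m-1$ and $m$ for all $m\equiv i\pmod s$.

**The action.** Our map $\mathring w_i$ adds $t$ on the class of $\alpha(i-1)$, subtracts $t$ on the class of $\alpha(i)$, and fixes all other integers. This is the definition in [F2, §3.1]. The relation $\mathring w\circ\alpha=\alpha\circ w$ shows that $w\mapsto\mathring w$ respects composition. So the two actions agree on all of $G$.

**The group $H$.** In [F2, §4.1], the affine hyperoctahedral group is generated by the elements
$$v_i=\begin{cases}w_i&\text{if }i=-i,\\ w_iw_{-i}w_i&\text{if $s$ is odd and }i=\pm u,\\ w_iw_{-i}&\text{otherwise.}\end{cases}$$
Each $v_i$ reverses a family of disjoint blocks of two or three consecutive integers. This family is invariant under $m\mapsto-1-m$, so $v_i\in H$.

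Conversely, let $1\ne w\in H$. Then $w$ is not increasing, so $w(i-1)>w(i)$ for some $i$. By symmetry, $w(-i-1)>w(-i)$ as well. Thus $w$ is decreasing on each block that $v_i$ reverses. So $wv_i\in H$ has fewer inversions than $w$, where inversions are counted up to translation by $s$ and are therefore finite in number. By induction, $w$ is a product of the $v_i$.
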